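\documentclass[reqno, 12pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\e}{\epsilon}
\newcommand{\Mel}{\mathcal M}
\newcommand{\RTr}{{}^{R}\!\Tr}
\newcommand{\Rz}{{}^{R}\zeta_Z}
\newcommand{\Rdet}{{}^{R}\!\det}

\begin{document}
\title{A short proof of the determinant formula for conic degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sher's asymptotic formula for the determinant of the Laplacian under conic degeneration, in every dimension $n\geq2$. It uses a Sobolev inequality, the maximum principle and the min--max principle, and no microlocal analysis. The same argument constructs the renormalized determinant in the formula and improves the error from $o(1)$ to a power of $\e$. It also shows that the coefficient of $(\log\e)^2$ in the original statement must be doubled.
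\end{abstract}
\maketitle

\section{Introduction}

Fix a closed Riemannian manifold $(N,dy^2)$ of dimension $n-1\geq1$, and write $C_N$ for $(0,\infty)_r\times N$ with the metric $dr^2+r^2dy^2$. A conic degeneration is built from two pieces. One is a compact space $\Omega_0$, smooth except at one point $P$, in which a punctured neighborhood of $P$ is isometric to $\{r\leq2\}\subset C_N$. The other is a complete smooth manifold $Z$ which, outside a bounded set, is isometric to $\{r\geq1/2\}\subset C_N$.

For $0<\e\leq1$, let $Z_\e$ be $Z$ with all distances, and the coordinate $r$, multiplied by $\e$. Put $Z_0=C_N$. Substituting $\{r\leq1\}\subset Z_\e$ for $\{r\leq1\}\subset\Omega_0$ gives a closed smooth manifold $\Omega_\e$. Here $\{r\leq\rho\}$ always means everything inside the hypersurface $\{r=\rho\}$, conic or not, and similarly for $\{r\geq\rho\}$. Thus $\Omega_\e$ and $Z_\e$ share the region $\{r<2\}$, while $\{r>\e/2\}$ is shared by $\Omega_\e$ and $\Omega_0$, and likewise by $Z_\e$ and $Z_0$. Uniformly in $0\leq\e\leq1$,
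\begin{equation}\label{vol}
\Vol(\Omega_\e)\leq C,\qquad \Vol\{r\leq\rho\}\leq C\rho^n\quad(\e\leq\rho\leq2).
\end{equation}

We delete $P$, so that each of these spaces $X$ is a smooth Riemannian manifold. Let $\Delta_X\geq0$ be the Friedrichs extension of the Laplacian on $C_c^\infty(X)$. Its heat kernel $H^X(t,z,z')$ is the minimal one, the increasing limit of the Dirichlet heat kernels of an exhaustion. As is implicit in \cite{s2}, all $\Omega_\e$ with $0\leq\e\leq1$ are connected. Their zeta functions are the meromorphic continuations of
\[
\zeta_{\Omega_\e}(s)=\frac1{\Gamma(s)}\int_0^\infty\big(\Tr H^{\Omega_\e}(t)-1\big)t^{s-1}\,dt,
\]
and $-\log\det\Delta_{\Omega_\e}$ is the coefficient of $s$ in the Laurent series at $s=0$. There can be a pole at $s=0$ only if $\e=0$.

\subsection{Motivation}

Sher \cite{s2} determined $\log\det\Delta_{\Omega_\e}$ up to $o(1)$ as $\e\to0$, with a view to a Cheeger--M\"uller theorem for conic spaces. His proof first obtains complete joint expansions of the heat trace in $t$ and $\e$. It relies on a parametrix, on the pushforward theorem, and on the microlocal description of the long-time heat kernel of $Z$ in \cite{s1}, which in turn comes from a low-energy resolvent construction. Our purpose is to show that two elementary inequalities for the heat trace can replace all of this. In particular, no long-time information about $Z$ is needed as input.

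\subsection{Prior work}

Guillarmou and Sher \cite{gs} carried the microlocal proof over to differential forms, for odd $n$ and under a Witt-type condition. Lye and Vertman \cite{lv} recovered the resulting statement about analytic torsion from a gluing formula. Their result concerns the torsion rather than a single determinant, and it also uses a low-energy resolvent calculus. Convergence of individual eigenvalues was studied by Rowlett \cite{row} and by Ann\'e and Takahashi \cite{at}.

Several ingredients below are borrowed. The decomposition of the heat trace into a rescaled model part and an exterior part is that of Mazzeo and Rowlett \cite{mr}, also used in \cite{s2}. The scaling argument on the cone is Cheeger's \cite{ch}, and we view the renormalized trace as a relative trace, in the spirit of M\"uller \cite{mu}. Uniform Sobolev inequalities for such gluings were proved by Pacini \cite{pa}, and \cite{s2} mentions an isoperimetric route to eigenvalue lower bounds. Yoshikawa \cite{yo} used rescaled heat kernel estimates for degenerations modeled on an ALE space. Our locality lemma is Kac's principle of not feeling the boundary \cite{kac}. Comparing eigenvalues by cutting off eigenfunctions is classical (see \cite{cf}), and in dimension two we add Morrey's energy decay argument \cite{mor}. The step that we have not found in earlier work is Lemma \ref{decay}, which turns a crude eigenvalue comparison on the compact spaces into long-time decay on $Z$.

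\subsection{Main results}

We first recall the definitions of \cite{s1}. The renormalized trace $\RTr H^Z(\tau)$ is the constant term of $\int_{r\leq\rho}H^Z(\tau,z,z)\,dz$, expanded in powers of $\rho$ and $\log\rho$ as $\rho\to\infty$. For a function $F$ on $(0,\infty)$, put
\[
\Mel F(s)=\int_0^TF(t)t^{s-1}\,dt+\int_T^\infty F(t)t^{s-1}\,dt,
\]
where the two integrals are continued meromorphically to a neighborhood of $s=0$ from the right and from the left, respectively. When this is possible, the sum is independent of $T$, and
\begin{equation}\label{mellin}
\Mel[F(\cdot/\e^2)]=\e^{2s}\Mel F,\qquad \Mel[1]=\Mel[\log]=0.
\end{equation}
Then $\Rz(s)=\Gamma(s)^{-1}\Mel[\RTr H^Z](s)$. The coefficients of $s^0$ and $s^1$ in its Laurent series are denoted by $\Rz(0)$ and $-\log\Rdet\Delta_Z$. We will prove that these objects exist.

On any Riemannian manifold, the local heat expansion
\begin{equation}\label{local}
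H^X(t,z,z)=\sum_{k=0}^nu_k(z)t^{(k-n)/2}+O(t^{1/2}),\qquad t\to0,
\end{equation}
holds uniformly on compact sets. Using the coefficients of $X=C_N$, set
\[
L=\int_Nu_n(1,y)\,dy.
\]
For $n\geq3$, the manifold $N$ is arbitrary and we put $\kappa_0=n-2$. For $n=2$, we take $N$ to be a circle of length $\ell$ and put $\kappa_0=\min\{2,4\pi/\ell\}$. Unions of circles are treated in Remark \ref{circles}.

\begin{theorem}\label{det}
For every $\alpha<\kappa_0$, as $\e\to0$,
\[
\log\det\Delta_{\Omega_\e}=L(\log\e)^2-2\,\Rz(0)\log\e+\log\det\Delta_{\Omega_0}+\log\Rdet\Delta_Z+O(\e^\alpha).
\]
\end{theorem}

This is \cite[Theorem 2]{s2} with a better error term and one correction: the arXiv version of \cite{s2}, to which we refer throughout, has $L/2$ in place of $L$. The two formulas agree when $L=0$, in particular when $n=2$ or $n$ is odd. Remark \ref{factor} locates the slip and confirms the coefficient $L$ independently.

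The proof compares two relative heat traces:
\begin{align*}
D_\e(t)&=\Tr H^{\Omega_\e}(t)-\Tr H^{\Omega_0}(t),\\
\theta(\tau)&=\lim_{\rho\to\infty}\Big(\int_{Z\cap\{r\leq\rho\}}H^Z(\tau,z,z)\,dz-\int_{C_N\cap\{r\leq\rho\}}H^{C_N}(\tau,z,z)\,dz\Big).
\end{align*}
Their short-time behavior is as follows.

\begin{theorem}\label{short}
There are $C,c>0$ such that the following hold for $0<t\leq1$.
\begin{enumerate}
\item[(a)] $H^{\Omega_\e}(t,z,z)\leq Ct^{-n/2}$ for all $z$ and all $0\leq\e\leq1$.
\item[(b)] The limit $\theta(\tau)$ exists for every $\tau>0$, and for $0<\e\leq1$,
\[
|D_\e(t)-\theta(t/\e^2)|\leq Ce^{-c/t}.
\]
\item[(c)] There are constants $b,c_0,\dots,c_n$ such that
\begin{align*}
\RTr H^Z(\tau)&=\theta(\tau)-\tfrac L2\log\tau+b\qquad\text{for all }\tau>0,\\
\Tr H^{\Omega_0}(t)&=\sum_{k=0}^nc_kt^{(k-n)/2}-\tfrac L2\log t+O(t^{1/2}).
\end{align*}
\end{enumerate}
\end{theorem}

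The last expansion is due to Cheeger \cite{ch}; we obtain it along the way. Our second inequality gives convergence of the heat traces at a rate. The value of the exponent $A$ is unimportant.

\begin{theorem}\label{conv}
Let $0<\kappa<\kappa_0$ and $A=3+3n/2$. There are $C,\e_0>0$ such that
\[
|D_\e(t)|\leq C\e^\kappa t^{-A}\qquad\text{for all }t>0\text{ and }0<\e\leq\e_0.
\]
\end{theorem}

We neither use nor recover the polyhomogeneity theorem of \cite{s2}. Since our argument rests on the maximum principle, it is specific to the scalar Laplacian.

\subsection{Outline of the proof}

Sections 2 and 3 take Theorem \ref{short} as given. Section 2 deduces Theorem \ref{conv} from part (a) by the min--max principle. Section 3 combines the two theorems to show that $\theta$ decays at infinity, after which one Mellin transform gives Theorem \ref{det}. Section 4 proves Theorem \ref{short} and is independent of Sections 2 and 3.

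The positive constants $C$ and $c$ may change from line to line. They depend only on $\Omega_0$, $Z$ and the chosen exponents.

\section{Heat trace convergence}

Fix $0<\kappa<\kappa_0$, and let $X=\Omega_\e$ with $0\leq\e\leq1$. By Theorem \ref{short}(a), $\Delta_X$ has discrete spectrum $\lambda_0(X)\leq\lambda_1(X)\leq\cdots$, with real orthonormal eigenfunctions $\psi_j$. Constants belong to the form domain even for $X=\Omega_0$, because the cutoff which is linear in $\log r$ between $r=\delta^2$ and $r=\delta$ has energy tending to $0$ with $\delta$. By connectedness, $0=\lambda_0(X)<\lambda_1(X)$. Taking $t=(1+\lambda_k(X))^{-1}$ in Theorem \ref{short}(a) gives
\begin{equation}\label{sup}
\sum_{j=0}^k\psi_j(z)^2\leq e\,H^X(t,z,z)\leq C(1+\lambda_k(X))^{n/2}.
\end{equation}

\subsection{Spectral convergence}

One argument compares the eigenvalues in both directions. Put $B=3+n/2$.

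\begin{lemma}\label{eig}
There is a constant $C_1$ with the following property. Let $0<\e\leq1$, let $X,X'$ be $\Omega_\e,\Omega_0$ in either order, and let $\lambda=\lambda_k(X)$. If $C_1\e^\kappa(1+\lambda)^B\leq1$, then
\[
\lambda_k(X')\leq\lambda+C_1\e^\kappa(1+\lambda)^B.
\]
\end{lemma}

\begin{proof}
Let $f$ lie in the span of $\psi_0,\dots,\psi_k$, with $\|f\|_2=1$. By \eqref{sup} and Cauchy--Schwarz,
\[
\|f\|_\infty,\ \|\Delta f\|_\infty,\ \|\nabla f\|_2\ \leq\ M:=C(1+\lambda)^{1+n/4}.
\]
Since $\Delta f$ is orthogonal to the constants, for every $a\in\mathbb R$ we have
\begin{equation}\label{green}
\int_X(f-a)\Delta f=\|\nabla f\|_2^2\leq\lambda.
\end{equation}
Let $m$ be the mean of $f$ over the shell $S_\e=\{\e\leq r\leq2\e\}$. We claim that
\begin{equation}\label{osc}
\e^{-2}\int_{S_\e}(f-m)^2\leq CM^2\e^\kappa.
\end{equation}

For $n\geq3$ this is immediate, as the left side is at most $CM^2\e^{n-2}$. For $n=2$, put $E(\rho)=\int_{r\leq\rho}|\nabla f|^2$ for $\e\leq\rho\leq2$, and let $a$ be the mean of $f$ on the circle $\{r=\rho\}$. Subtract Green's formula on the smooth compact region $\{r\geq\rho\}$ from the identity in \eqref{green}. This gives
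\[
E(\rho)=\int_{r\leq\rho}(f-a)\Delta f+\int_{r=\rho}(f-a)\,\partial_rf\leq CM^2\rho^2+\frac{\ell\rho}{4\pi}\int_{r=\rho}|\nabla f|^2,
\]
by \eqref{vol}, Wirtinger's inequality on a circle of length $\ell\rho$, and $xy\leq(x^2+y^2)/2$. The last integral is $E'(\rho)$, and $\ell/4\pi\leq1/\kappa$. Hence $(\rho^{-\kappa}E)'\geq-CM^2\rho^{1-\kappa}$. Integrating from $2\e$ to $2$, and using $\kappa<2$ and $E(2)\leq M^2$, we get $E(2\e)\leq CM^2\e^\kappa$. The Poincar\'e inequality on the annulus $S_\e$, whose constant is $C\e^2$ by scaling, now gives \eqref{osc}.

Choose a smooth cutoff $0\leq\chi(r)\leq1$, equal to $0$ for $r\leq\e$ and to $1$ for $r\geq2\e$, with $|\nabla\chi|\leq2/\e$. The function
\[
Jf=m+\chi\,(f-m)
\]
is constant on $\{r\leq\e\}$, so we may regard it as an element of the form domain of $X'$. It depends linearly on $f$ and equals $f$ for $r\geq2\e$. Integration by parts, followed by \eqref{vol}, \eqref{green} and \eqref{osc}, gives
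\begin{align*}
\|\nabla Jf\|_2^2&=\int_X\chi^2(f-m)\Delta f+\int_X|\nabla\chi|^2(f-m)^2\leq\lambda+CM^2\e^n+CM^2\e^\kappa,\\
\|Jf\|_2^2&\geq\int_{r\geq2\e}f^2\geq1-CM^2\e^n.
\end{align*}
Thus $\|\nabla Jf\|_2^2\leq\lambda+\omega$ and $\|Jf\|_2^2\geq1-\omega$, where $\omega=\frac12C_1\e^\kappa(1+\lambda)^{B-1}$ and $C_1$ is large enough. By hypothesis $\omega\leq1/2$, so $J$ is injective. The min--max principle yields
\[
\lambda_k(X')\leq\frac{\lambda+\omega}{1-\omega}\leq\lambda+2\omega(1+\lambda).\qedhere
\]
\end{proof}

\subsection{Lower bounds for eigenvalues}

If $\e$ is small and $\lambda_1(\Omega_\e)\leq1$, then Lemma \ref{eig} gives $\lambda_1(\Omega_\e)\geq\lambda_1(\Omega_0)-C\e^\kappa$. So there is an $\e_0>0$ such that $\lambda_1(\Omega_\e)\geq c$ for $0\leq\e\leq\e_0$. Integrating \eqref{sup} gives $k+1\leq C(1+\lambda_k(\Omega_\e))^{n/2}$. Together, these show that
\begin{equation}\label{weyl}
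\lambda_k(\Omega_\e)\geq ck^{2/n}\qquad(k\geq1,\ 0\leq\e\leq\e_0).
\end{equation}

\subsection{Proof of Theorem \ref{conv}}

For $k\geq1$, let $\lambda\leq\lambda'$ be the numbers $\lambda_k(\Omega_\e)$ and $\lambda_k(\Omega_0)$ in increasing order. Then
\[
0\leq e^{-t\lambda}-e^{-t\lambda'}\leq C_1\e^\kappa(1+\lambda)^B(1+t)e^{-t\lambda}.
\]
Indeed, this follows from Lemma \ref{eig} if $C_1\e^\kappa(1+\lambda)^B\leq1$, and it is trivial otherwise. By \eqref{weyl} and $A=B+n$, the right side is at most
\[
C\e^\kappa\lambda^B(1+t\lambda)e^{-t\lambda}\leq C\e^\kappa\lambda^B(t\lambda)^{-A}\leq C\e^\kappa t^{-A}k^{-2}.
\]
Summing over $k$ proves the theorem.\qed

\section{The determinant formula}

\subsection{Long-time decay}

Theorem \ref{conv} is a poor estimate for small $t$. However, $\theta$ depends only on the ratio $t/\e^2$, so we are free to choose the time $t$ at which to apply it.

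\begin{lemma}\label{decay}
If $0<\alpha<\kappa_0$, then $|\theta(\tau)|\leq C\tau^{-\alpha/2}$ for $\tau\geq1$.
\end{lemma}

\begin{proof}
By Theorem \ref{short}(b), $\theta$ is locally bounded, so we may assume $\tau\geq\max\{1,\e_0^{-2}\}$, where $\e_0$ is given by Theorem \ref{conv} for some $\kappa\in(\alpha,\kappa_0)$. Put $\eta=(\kappa-\alpha)/(2A)$, and choose
\[
t=\tau^{-\eta},\qquad\e=(t/\tau)^{1/2}\leq\tau^{-1/2}.
\]
Theorems \ref{short}(b) and \ref{conv} give
\[
|\theta(\tau)|\leq|D_\e(t)|+Ce^{-c/t}\leq C\tau^{-\kappa/2+A\eta}+Ce^{-c\tau^\eta}\leq C\tau^{-\alpha/2}.\qedhere
\]
\end{proof}

\subsection{The error term}

Define $R(\e,t)$ for all $t>0$ by
\begin{equation}\label{split}
\Tr H^{\Omega_\e}(t)=\Tr H^{\Omega_0}(t)+\theta(t/\e^2)+R(\e,t).
\end{equation}
Fix $0<\kappa<\kappa_0$ and let $\e$ be small. For $t\leq1$ we have $|R(\e,t)|\leq Ce^{-c/t}$. For $t\geq\e^2$, Theorem \ref{conv} and Lemma \ref{decay} give $|R(\e,t)|\leq C\e^\kappa(t^{-A}+t^{-\kappa/2})$. Using the first bound below $t=|\log\e|^{-2}$ and the second above it, we find
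\begin{equation}\label{err}
\int_0^\infty|R(\e,t)|\,\frac{dt}t\leq Ce^{-c(\log\e)^2}+C\e^\kappa|\log\e|^{2A}.
\end{equation}
Since $\kappa$ is arbitrary, the integral is $O(\e^\alpha)$ for every $\alpha<\kappa_0$.

\subsection{Proof of Theorem \ref{det}}

Theorem \ref{short}(b) with $\e=1$ says that $\theta(t)=D_1(t)+O(e^{-c/t})$ as $t\to0$. The expansions \eqref{local} for $\Omega_1$ and Theorem \ref{short}(c) for $\Omega_0$ therefore continue $\int_0^1\theta(t)t^{s-1}dt$ meromorphically to $\Re s>-1/2$. By Lemma \ref{decay}, $\int_1^\infty\theta(t)t^{s-1}dt$ is holomorphic for $\Re s<\kappa_0/2$. Thus $\Mel\theta$ exists. By Theorem \ref{short}(c) and \eqref{mellin}, so does $\Rz$, and
\[
\Rz(s)=\Gamma(s)^{-1}\Mel\theta(s).
\]
Subtract $1$ from both sides of \eqref{split} and apply $\Gamma(s)^{-1}\Mel$. Near $s=0$ we obtain the exact identity
\begin{equation}\label{zeta}
\zeta_{\Omega_\e}(s)=\zeta_{\Omega_0}(s)+\e^{2s}\,\Rz(s)+\frac1{\Gamma(s)}\int_0^\infty R(\e,t)t^{s-1}\,dt.
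\end{equation}

The last integral converges absolutely near $s=0$ and is holomorphic there, as is the left side. We have $1/\Gamma(s)=s+O(s^2)$ and $\int_0^1t^{s-1}\log t\,dt=-s^{-2}$, so by Theorem \ref{short}(c) the polar part of $\zeta_{\Omega_0}$ is $L/(2s)$. The poles in \eqref{zeta} must cancel, and hence
\[
\Rz(s)=-\frac L{2s}+\Rz(0)-s\log\Rdet\Delta_Z+O(s^2).
\]
Now insert $\e^{2s}=1+2s\log\e+2s^2(\log\e)^2+\cdots$ and compare the coefficients of $s$ in \eqref{zeta}:
\begin{align*}
\log\det\Delta_{\Omega_\e}={}&L(\log\e)^2-2\,\Rz(0)\log\e\\
&+\log\det\Delta_{\Omega_0}+\log\Rdet\Delta_Z-\int_0^\infty R(\e,t)\,\frac{dt}t.
\end{align*}
The theorem follows from \eqref{err}.\qed

\begin{remark}\label{factor}
At the end of \cite[\S3.6]{s2}, the residue of $\Rz$ at $0$ is given as $-L/4$ instead of $-L/2$. This accounts for the factor $1/2$ in the statement there.

The coefficient can also be checked by scaling alone. For fixed $\mu>1$, the dilated manifold $\mu\Omega_\e$ is the member with parameter $\mu\e$ of the family built from $\mu\Omega_0$ and $Z$. The density $u_n\,dz$ is scale invariant, so $\zeta_{\Omega_\e}(0)=\int_{\Omega_\e}u_n-1=-L\log\e+\mathrm{const}$. Therefore
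\[
\log\det\Delta_{\mu\Omega_\e}-\log\det\Delta_{\Omega_\e}=-2\zeta_{\Omega_\e}(0)\log\mu=2L\log\mu\log\e+O(1).
\]
If Theorem \ref{det} held with leading term $qL(\log\e)^2$, this difference would be $2qL\log\mu\log\e+O(1)$. So $q=1$, provided that $L\neq0$ in some example. Take $N$ to be a flat $3$-torus. The scalar curvature of $C_N$ is then $-6r^{-2}$, which is harmonic, and $|\mathrm{Ric}|^2=|\mathrm{Rm}|^2=12r^{-4}$. The standard formula \cite{gi}
\[
u_4=\frac{5\,\mathrm{Scal}^2-2|\mathrm{Ric}|^2+2|\mathrm{Rm}|^2-12\Delta\mathrm{Scal}}{360(4\pi)^2}
\]
gives $L=\Vol(N)/(32\pi^2)\neq0$.
\end{remark}

\begin{remark}\label{circles}
Suppose that $n=2$ and $N$ is disconnected. Here we do not assert that $\Rz$ exists. Its definition in \cite{s1} rests on an asymptotic expansion of $\RTr H^Z(\tau)$ at $\tau=\infty$ in terms $\tau^{-a}(\log\tau)^j$, $j\in\mathbb N_0$. Whenever there is such an expansion, the formula of Theorem \ref{det} holds with the error $o(1)$ of \cite{s2}.

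To see this, note that connectedness of $N$ enters only through \eqref{osc}. In Lemma \ref{eig}, take instead $m=0$, and take $\chi$ linear in $\log r$ between $r=\e$ and $r=\sqrt\e$. Then $\|\nabla\chi\|_2^2\leq C/|\log\e|$ and $\Vol\{\chi\neq1\}\leq C\e$, so Section 2 goes through for small $\e$ with $1/|\log\e|$ in place of $\e^\kappa$. Letting $\e\to0$ and then $t\to0$ in Theorem \ref{short}(b) shows that $\theta(\tau)\to0$ as $\tau\to\infty$. By Theorem \ref{short}(c), the assumed expansion then forces $\theta(\tau)=O(\tau^{-\delta})$ for some $\delta>0$. So \eqref{zeta} holds as before. Moreover, $R(\e,t)\to0$ for each $t$, and $|R|$ is bounded by $Ce^{-c/t}$ for $t\leq1$ and by $C(t^{-A}+t^{-\delta})$ for $t\geq1$. Dominated convergence replaces \eqref{err}.
\end{remark}

\section{The heat kernel comparison}

It remains to prove Theorem \ref{short}. In this section, $X$ is any of the manifolds $\Omega_\e$ or $Z_\e$ with $0\leq\e\leq1$.

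\subsection{Heat kernels on $Z_\e$ and $\Omega_\e$}

We quote one classical estimate. Its on-diagonal part is Nash's argument \cite{na}, in the form of \cite[Theorem 2.1]{cks}. The Gaussian factor is supplied by \cite[Theorem 1.1]{gr}.

\begin{proposition}\label{nash}
Let $Y$ be a Riemannian manifold, not necessarily complete. Suppose that every integrable $f$ in the form domain of the Friedrichs Laplacian satisfies
\begin{equation}\label{nashineq}
\|f\|_2^{1+2/n}\leq K\big(\|\nabla f\|_2+\|f\|_2\big)\|f\|_1^{2/n}.
\end{equation}
Then there is a constant $C$, depending only on $K$ and $n$, such that
\begin{equation}\label{gauss}
H^Y(t,z,z')\leq Ct^{-n/2}e^{-d(z,z')^2/(5t)}\qquad(0<t\leq1).
\end{equation}
\end{proposition}

\begin{lemma}\label{uniform}
The bound \eqref{gauss} holds for all the manifolds $X$, with a single constant.
\end{lemma}

\begin{proof}
Let $p=n/(n-1)$. We first show that, uniformly in $X$,
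\begin{equation}\label{sob}
\|f\|_p\leq C\big(\|\nabla f\|_1+\|f\|_1\big),\qquad f\in C_c^\infty(X).
\end{equation}
On a conic shell $S_\rho=\{\rho\leq r\leq2\rho\}$, the Sobolev inequality for $S_1$ and scaling give
\[
\|f\|_{L^p(S_\rho)}\leq C\int_{S_\rho}\Big(|\nabla f|+\frac{|f|}r\Big).
\]
Every component of the compact piece $\{r\leq2\}$ of $Z$ meets $S_1$, since $\Omega_1$ is connected. So the Sobolev--Poincar\'e inequality gives
\[
\|f\|_{L^p(Z\cap\{r\leq2\})}\leq C\int_{r\leq2}|\nabla f|+C\int_{S_1}\frac{|f|}r.
\]
Sum these inequalities over $\rho=2^j$, with $j\in\mathbb Z$ on $C_N$ and $j\geq0$ on $Z$. The terms $|f|/r$ are controlled by Hardy's inequality
\[
(n-1)\int_a^\infty|f|\,r^{n-2}\,dr\leq\int_a^\infty|\partial_rf|\,r^{n-1}\,dr\qquad(a=0\text{ or }1),
\]
which follows from one integration by parts. We obtain $\|f\|_p\leq C\|\nabla f\|_1$ on $C_N$ and on $Z$. This inequality is scale invariant, so it holds on every $Z_\e$.

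On $\Omega_\e$, write $f=\phi f+(1-\phi)f$, where $\phi(r)$ is a fixed cutoff equal to $1$ for $r\leq1$ and to $0$ for $r\geq3/2$. The first term is a function on $Z_\e$. The second is supported in $\{r\geq1\}$, a smooth compact region independent of $\e$. This proves \eqref{sob}.

Applying \eqref{sob} to $f^2$ gives $\|f\|_{2p}^2\leq C\|f\|_2(\|\nabla f\|_2+\|f\|_2)$, which extends to the form domain by density. H\"older's inequality $\|f\|_2^{2+2/n}\leq\|f\|_1^{2/n}\|f\|_{2p}^2$ now yields \eqref{nashineq} with a uniform $K$, and Proposition \ref{nash} applies.
\end{proof}

\subsection{Locality}

Write $h^X=H^X(t,z,z)$.

\begin{lemma}\label{loc}
For $0\leq\e\leq1$ and $0<t\leq1$,
\begin{align}
|h^{\Omega_\e}-h^{Z_\e}|&\leq Ce^{-c/t}&&\text{on }\{r\leq1\},\label{in}\\
|h^{\Omega_\e}-h^{\Omega_0}|&\leq Ce^{-c/t}&&\text{on }\{r\geq1\},\label{out}\\
|h^{Z_\e}-h^{Z_0}|&\leq Ce^{-cr^2/t}&&\text{on }\{r\geq1\}.\label{end}
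\end{align}
\end{lemma}

\begin{proof}
Let $U\subset X$ be $\{r<2\}$ or $\{r>1/2\}$, let $\Sigma$ be the hypersurface bounding it, and let $z\in U$ lie at distance $d\geq1/2$ from $\Sigma$. For large $j$, form $X_j$ by removing $\{r\leq1/j\}$ if $X$ has a conic tip and $\{r\geq j\}$ if $X$ has an infinite end. The difference of Dirichlet heat kernels
\[
w(\sigma,x)=H^{X_j}(\sigma,x,z)-H^{U\cap X_j}(\sigma,x,z)
\]
solves the heat equation on the smooth, relatively compact domain $U\cap X_j$, with zero initial data. It lies between $0$ and $H^X(\sigma,x,z)$ on $\Sigma$, and it vanishes on the rest of the boundary. Apply the maximum principle and Lemma \ref{uniform}, and let $j\to\infty$. This gives
\[
0\leq h^X-h^U\leq\sup_{0<\sigma\leq t}C\sigma^{-n/2}e^{-d^2/(5\sigma)}\leq Ce^{-d^2/(6t)}.
\]
The kernel $h^U$ is the same for any two spaces that share $U$. For \eqref{in}, take $U=\{r<2\}$, where $d\geq1$. For \eqref{out} and \eqref{end}, take $U=\{r>1/2\}$, where $d\geq1/2$ and $d\geq r/2$ respectively.
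\end{proof}

\subsection{Proof of Theorem \ref{short}}

Part (a) is contained in Lemma \ref{uniform}.

For (b), recall that the measure $H^X(t,z,z)\,dz$ is unchanged when distances are multiplied by $\e$ and time by $\e^2$. This rescaling takes $Z$ to $Z_\e$ and $C_N$ to itself. Hence
\[
\theta(t/\e^2)=\int_{r\leq1}h^{Z_\e}-\int_{r\leq1}h^{Z_0}+\int_{r\geq1}\big(h^{Z_\e}-h^{Z_0}\big),
\]
where the integrals converge by Lemma \ref{uniform} and \eqref{end}. Every $\tau>0$ has the form $t/\e^2$ with $t,\e\in(0,1]$, so $\theta$ is defined everywhere. Splitting the two traces in $D_\e(t)$ at $r=1$, we get
\begin{align*}
D_\e(t)-\theta(t/\e^2)={}&\int_{r\leq1}\big(h^{\Omega_\e}-h^{Z_\e}\big)-\int_{r\leq1}\big(h^{\Omega_0}-h^{Z_0}\big)\\
&+\int_{r\geq1}\big(h^{\Omega_\e}-h^{\Omega_0}\big)-\int_{r\geq1}\big(h^{Z_\e}-h^{Z_0}\big).
\end{align*}
Each of the four terms is $O(e^{-c/t})$, uniformly in $\e$, by Lemma \ref{loc} and \eqref{vol}.

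For (c), let $g(\rho)=\int_{r\leq\rho}H^{C_N}(1,z,z)\,dz$ and $a_k=\int_Nu_k(1,y)\,dy$, so that $a_n=L$. By scaling and \eqref{local}, as $\rho\to\infty$,
\[
g'(\rho)=\frac1\rho\int_NH^{C_N}\big(\rho^{-2},(1,y),(1,y)\big)\,dy=\sum_{k=0}^na_k\rho^{n-k-1}+O(\rho^{-2}).
\]
So there is a constant $b$ such that
\begin{equation}\label{cone}
g(\rho)=\sum_{k=0}^{n-1}\frac{a_k}{n-k}\rho^{n-k}+L\log\rho+b+O(\rho^{-1}).
\end{equation}
By scaling and the definition of $\theta$,
\[
\int_{r\leq\rho}H^Z(\tau,z,z)\,dz=\theta(\tau)+g(\rho/\sqrt\tau)+o(1),\qquad\rho\to\infty.
\]
By \eqref{cone}, the constant term is $\theta(\tau)-\frac L2\log\tau+b$, which is the first formula in (c). Finally, \eqref{in} with $\e=0$ gives
\[
\Tr H^{\Omega_0}(t)=g(t^{-1/2})+\int_{r\geq1}h^{\Omega_0}+O(e^{-c/t}).
\]
The second formula in (c) follows from \eqref{cone} and from \eqref{local} on the compact set $\{r\geq1\}$.\qed

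\end{document}
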